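\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rs}{\mathbin{\hat{+}}}

\title{Restricted sumsets in the nonzero squares: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yip's theorem that, for every odd prime power $q>13$,
the nonzero squares in $\F_q$ do not form a restricted sumset $A \rs A$. The
proof consists of a second moment computation and a double count. It treats
prime fields and their extensions together, and it uses only basic properties
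of the quadratic character.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, $\F_q$ is a finite field of odd characteristic $p$, and $S_2$ is
its set of nonzero squares. The \emph{restricted sumset} of $A \subset \F_q$ is
$A \rs A=\{a+b: a,b \in A,\ a \neq b\}$.

S\'ark\"ozy \cite{S12} conjectured that the quadratic residues modulo a large
prime are never a sumset $A+B$ with $|A|,|B| \geq 2$. Hanson and Petridis
\cite{HP} proved this for almost all primes, and Kalmynin \cite{K25} completed
the proof. The corresponding statement for restricted sumsets is due to
Shkredov \cite[Theorem 1.2]{S14} for prime fields and to Yip
\cite[Theorem 1.1]{Y23} in general. Our purpose is to give a simpler proof of it.

\begin{thm}[Shkredov, Yip]\label{thm:main}
Let $q>13$ be an odd prime power. Then no set $A \subset \F_q$ satisfies
$A \rs A=S_2$.
\end{thm}

Shkredov's proof uses a series of character sum estimates to reduce to perfect
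difference sets, which he then studies with the help of the multiplier theorem.
Yip's proof obtains $q=|A|^2-|A|+1$ from several applications of Stepanov's
method and a theorem of Blokhuis. It then invokes Shkredov's theorem when $q$ is
prime. For the other fields it uses Nagell's solution of $x^2+x+1=y^r$, followed
by a computer search in $\F_{343}$. More recently, Yip and Yoo \cite{YY26}
developed Stepanov's method further and settled the problem for all proper
multiplicative subgroups of prime fields.

The proof below needs none of these theorems, no Stepanov construction, and no
computer search. Its first step is the following proposition.

\begin{prop}\label{prop:ub}
Let $q>13$ be an odd prime power, and let $A \subset \F_q$ satisfy
$A \rs A \subset S_2$. Then $|A|^2-|A|+1 \leq q$. If equality holds, then
$0 \in A$ and $2 \notin S_2$.
\end{prop}

When $A \rs A=S_2$, equality must hold. We then count the solutions of one
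linear equation in two ways and find that $|A| \leq 4$.

The closest earlier arguments are those of Shkredov \cite{S14} and of Bachoc,
Matolcsi, and Ruzsa \cite{BMR}, and our tools come from these two papers.
Shkredov applied the second moment of $\sum_{a \in A}\chi(x+a)$, where $\chi$ is
the quadratic character, to this problem, and he too separated the points of
$A \cup \{0\}$ from the rest \cite[proof of Theorem 4.3]{S14}. The devices of
adding $1$ to such a sum, using its parity, and bounding its number of zeros by
its degree appear in the study of Paley cliques in \cite[Section 2]{BMR}; for
the last two, see also \cite[Section 3]{S14}. Our double count is a form of an
identity in \cite[proof of Proposition 4.2]{S14}. We contribute two
observations. First, after the shift by $1$, the second moment is sharp enough
to give Proposition~\ref{prop:ub} over every field, with no cases left to check.
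Second, the double count can be read term by term, without knowing $\chi(-1)$,
and this removes the need for the multiplier theorem.

\subsection*{Outline of the paper}
Section~\ref{sec2} records what we need about the quadratic character. We prove
Proposition~\ref{prop:ub} in Section~\ref{sec3} and deduce
Theorem~\ref{thm:main} in Section~\ref{sec4}.

\section{Background}\label{sec2}

\subsection{The quadratic character}
Let $\chi:\F_q \to \{0,\pm 1\}$ be the quadratic character, with $\chi(0)=0$.
We have
\begin{equation}\label{eq:orth}
\sum_{x \in \F_q}\chi(x)=0, \qquad
\sum_{x \in \F_q}\chi(x)\chi(x+z)=-1 \quad (z \neq 0).
\end{equation}
The second identity follows from the first: for $x \neq 0$ the summand is
$\chi(1+z/x)$, and $1+z/x$ runs over $\F_q \setminus \{1\}$.

\subsection{A shifted character sum}

\begin{lem}\label{lem:g}
Let $A \subset \F_q$ satisfy $A \rs A \subset S_2$, with $|A|=N \geq 2$. Define
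$g:\F_q \to \Z$ by
$$
g(x)=1+\sum_{a \in A}\chi(x+a).
$$
Then the following hold:
\begin{enumerate}
\item $g(a)=N+\chi(2a)$ for each $a \in A$;
\item $\sum_{x \in \F_q} g(x)^2=(N+1)q-N^2$;
\item $g$ has at most $\frac{q-1}{2}$ zeros.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate from $A \rs A \subset S_2$. For (2), expand the square and
use~\eqref{eq:orth} to get $q+N(q-1)-N(N-1)$. For (3), Euler's criterion shows
that $g(x)$ reduces modulo $p$ to $G(x)$, where
$$
G(X)=1+\sum_{a \in A}(X+a)^{\frac{q-1}{2}} \in \F_q[X].
$$
So it is enough to check that $G$ is not the zero polynomial. If $p \nmid N$,
then the coefficient $N$ of $X^{(q-1)/2}$ is nonzero. If $p \mid N$, then (1)
gives $G(a)=\pm 1$ for any nonzero $a \in A$.
\end{proof}

\section{An upper bound on $|A|$ when $A \rs A \subset S_2$}\label{sec3}

The idea is that the points of $A \cup \{0\}$ use up almost all of the second
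moment of $g$.

\begin{proof}[Proof of Proposition~\ref{prop:ub}]
Let $N=|A|$, and suppose that the integer
$$
\delta=N^2-N+1-q
$$
is nonnegative. We must show that $\delta=0$, $0 \in A$, and $\chi(2)=-1$. Since
$q>13$, we have $N \geq 5$. With $g$ as in Lemma~\ref{lem:g}, put
$W=\sum_{x \notin A \cup \{0\}} g(x)^2$. By Lemma~\ref{lem:g}(2),
\begin{equation}\label{eq:W}
0 \leq W=N^3-N^2+1-(N+1)\delta-\sum_{x \in A \cup \{0\}} g(x)^2.
\end{equation}

Suppose first that $0 \notin A$, and let $t=\sum_{a \in A}\chi(2a)$. Then
$g(0)=1+\chi(2)t$, and Lemma~\ref{lem:g}(1) gives
$\sum_{a \in A}g(a)^2=N^3+2Nt+N$. Since $|t| \leq N$, equation~\eqref{eq:W} yields
$$
W=-(N+t)^2-N-2\chi(2)t-(N+1)\delta \leq N-(N+1)\delta.
$$
Hence $\delta=0$ and $W \leq N$. As $g$ takes integer values, it is nonzero at
no more than $(N+1)+W \leq 2N+1$ points. By Lemma~\ref{lem:g}(3), we get
$\frac{q+1}{2} \leq 2N+1$, that is, $N^2-N+1 \leq 4N+1$. This forces $N=5$ and
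$q=21$, which is not a prime power.

Therefore $0 \in A$, and so $B=A \setminus \{0\}$ is contained in $S_2$. By
Lemma~\ref{lem:g}(1), we have $g(0)=N$ and $g=N+\chi(2)$ on $B$. Thus
equation~\eqref{eq:W} reads
$$
W=(N-1)\big(N^2-N-1-(N+\chi(2))^2\big)-(N+1)\delta.
$$
This is negative if $\chi(2)=1$. Hence $\chi(2)=-1$ and
$W=(N-1)(N-2)-(N+1)\delta$.

It remains to show that $\delta=0$. Since $0 \notin A \rs A$, the sets $A$ and
$-B$ are disjoint. Let $U$ be the complement of their union in $\F_q$. Then
$|U|=q-2N+1=(N-1)(N-2)-\delta$, so
\begin{equation}\label{eq:WU}
W=|U|-N\delta.
\end{equation}
Observe that $g(x)$ is a sum of $N+1$ terms $\pm 1$ when $x \in U$, and a sum of
$N$ such terms when $x \in -B$.

If $N$ is even, then $g$ is odd on $U$. Thus $W \geq |U|$, and
equation~\eqref{eq:WU} gives $\delta=0$.

If $N$ is odd, then $g$ is odd on $-B$ and even on $U$. By
Lemma~\ref{lem:g}(3), we have $g(x)^2 \geq 4$ for at least $|U|-\frac{q-1}{2}$
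points $x \in U$. Therefore
$$
W \geq (N-1)+4\bigg(|U|-\frac{q-1}{2}\bigg)=|U|+q-5N+4=|U|+(N-1)(N-5)-\delta.
$$
Comparing with equation~\eqref{eq:WU}, we get $(N-1)(N-5+\delta) \leq 0$. Since
$N \geq 5$, again $\delta=0$.
\end{proof}

\section{Application to the decomposition $A \rs A=S_2$}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $A \rs A=S_2$, and let $N=|A|$. Counting pairs gives
$\binom{N}{2} \geq \frac{q-1}{2}$. By Proposition~\ref{prop:ub}, equality holds,
$0 \in A$, and $\chi(2)=-1$. Put
$$
B=A \setminus \{0\}, \qquad n=|B|=N-1, \qquad D=\{2b: b \in B\}.
$$
Then $q=n^2+n+1$, $B \subset S_2$, and $D$ consists of $n$ nonsquares.

Since $\binom{N}{2}=|S_2|$, each element of $S_2$ is the sum of exactly one
unordered pair of distinct elements of $A$. Hence the number $r(x)$ of ordered
pairs in $A^2$ with sum $x$ is
\begin{equation}\label{eq:r}
r(x)=1+\chi(x)+1_D(x),
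\end{equation}
where $1_D$ is the indicator function of $D$. Indeed, both sides equal $2$ on
$S_2$, $1$ on $D \cup \{0\}$, and $0$ elsewhere. In particular, $A$ is a Sidon
set: a sum of two elements of $A$, equal or not, determines them up to order.
The $N(N-1)=q-1$ differences of distinct elements of $A$ are therefore all
different. So each nonzero element of $\F_q$ is a difference of two elements of
$A$ in exactly one way.

Fix $a \in B$, and let $T$ be the number of solutions of
$$
a_1+a_2-a_3-a_4=2a, \qquad a_1,a_2,a_3,a_4 \in A.
$$
First write the left-hand side as $(a_1-a_3)+(a_2-a_4)$. Each of the values $0$
and $2a$ of $a_1-a_3$ accounts for $N$ solutions, and every other value accounts
for exactly one. Thus
$$
T=2N+(q-2)=q+2n.
$$
Next write it as $(a_1+a_2)-(a_3+a_4)$. Equations~\eqref{eq:r}
and~\eqref{eq:orth} give
$$
T=\sum_{x \in \F_q} r(x)r(x+2a)
=q+2n-1+\sum_{b \in B}\big(\chi(2b+2a)+\chi(2b-2a)\big)+|D \cap (D-2a)|.
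$$
The last term counts the pairs $(b,b') \in B^2$ with $b'-b=a$. There are none,
because $a-0$ is the only representation of $a$ as a difference of elements of
$A$. Comparing the two counts and using $\chi(2)=-1$, we obtain
$$
\sum_{b \in B}\big(\chi(b+a)+\chi(b-a)\big)=-1.
$$
The term with $b=a$ is $\chi(2a)=-1$. Every other term is
$1+\chi(b-a) \geq 0$, and so must vanish.

As $a \in B$ was arbitrary, the $n(n-1)$ differences of distinct elements of $B$
are all nonsquares. They are also all different, so
$$
n(n-1) \leq \frac{q-1}{2}=\frac{n(n+1)}{2}.
$$
Hence $n \leq 3$ and $q=n^2+n+1 \leq 13$, a contradiction.
\end{proof}

\begin{rem}
Shkredov's example $A=\{0,1,3,9\} \subset \F_{13}$ \cite[Example 4.1]{S14} shows
that the threshold in Theorem~\ref{thm:main} cannot be lowered. It gives
equality in the last step of the proof: the differences $\pm 2,\pm 6,\pm 8$ of
$B=\{1,3,9\}$ are exactly the six nonsquares modulo $13$.
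\end{rem}

\begin{thebibliography}{9}

\bibitem{BMR}
C.~Bachoc, M.~Matolcsi, and I.~Z. Ruzsa.
\newblock Squares and difference sets in finite fields.
\newblock {\em Integers}, 13:Paper No. A77, 2013. arXiv:1305.0577.

\bibitem{HP}
B.~Hanson and G.~Petridis.
\newblock Refined estimates concerning sumsets contained in the roots of unity.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 122(3):353--358, 2021.

\bibitem{K25}
A.~Kalmynin.
\newblock On additive irreducibility of multiplicative subgroups.
\newblock Preprint, 2025.

\bibitem{S12}
A.~S\'ark\"ozy.
\newblock On additive decompositions of the set of quadratic residues modulo $p$.
\newblock {\em Acta Arith.}, 155(1):41--51, 2012.

\bibitem{S14}
I.~D. Shkredov.
\newblock Sumsets in quadratic residues.
\newblock {\em Acta Arith.}, 164(3):221--243, 2014. arXiv:1305.4093.

\bibitem{Y23}
C.~H. Yip.
\newblock Restricted sumsets in multiplicative subgroups.
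\newblock arXiv:2309.10950, 2023.

\bibitem{YY26}
C.~H. Yip and S.~Yoo.
\newblock Multiplicative subgroups are not restricted sumsets.
\newblock arXiv:2607.25711, 2026.

\end{thebibliography}

\end{document}
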